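\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\depth{\operatorname{depth}}
\def\reg{\operatorname{reg}}
\def\HS{\operatorname{HS}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\eps{\varepsilon}
\def\FilM{{\mathbb M}}
\def\FilN{{\mathbb N}}

\begin{document}
\title{A short proof of the dependence of Hilbert coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification:} Primary 13D40, Secondary 13A30.\\
{\it Key words and phrases:} Hilbert coefficient, Hilbert series, good filtration, depth.}

\begin{abstract}
Dung and Hoa proved that the Hilbert coefficients $e_j$ of a good filtration on a module of dimension $d$ and depth $t$ are bounded in terms of $\xi=\max\{e_0,|e_1|,\dots,|e_{d-t}|\}$ and the reduction number $r$. We give a short, self-contained proof that uses neither local cohomology nor Castelnuovo-Mumford regularity. It yields the smaller bound $|e_j|<(\xi+r+1)^{2^j}$, which answers a later question of the same authors.
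\end{abstract}

\maketitle

\section*{Introduction}

Let $(A,\mm)$ be a Noetherian local ring, $I$ an $\mm$-primary ideal, and $\FilM=\{M_n\}$ a good $I$-filtration of a finitely generated $A$-module $M$ of dimension $d$, for instance $M_n=I^nM$. The Hilbert coefficients of $\FilM$ are the integers $e_j(\FilM)$ determined by
$$\ell(M/M_{n+1})=\sum_{j=0}^d(-1)^je_j(\FilM)\binom{n+d-j}{d-j}\qquad (n\gg0).$$
We write $\xi_i(\FilM)=\max\{e_0(\FilM),|e_1(\FilM)|,\dots,|e_i(\FilM)|\}$, and $r(\FilM)$ for the least $r\ge0$ such that $M_{n+1}=IM_n$ for all $n\ge r$.

These integers cannot vary independently. For the $I$-adic filtration in the Cohen-Macaulay case, Kirby and Mehran \cite{KM} bounded $e_1$ and $e_2$ in terms of $e_0$, and Srinivas and Trivedi \cite{ST,Tr} did so for every $|e_j|$. For arbitrary local rings, Rossi, Trung and Valla \cite{RTV} obtained bounds with an extended degree in place of $e_0$. Dung and Hoa \cite[Theorem 2.4]{DH2} then showed that, if $t=\depth M\ge1$,
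\begin{equation}\label{DHbound}
|e_j(\FilM)|\le(\xi_{d-t}(\FilM)+r(\FilM)+1)^{3j(d+1-t)j!}\qquad(d-t+1\le j\le d).
\end{equation}

Their proof, the only one we know of, passes through the regularity of the associated graded module $G(\FilM)$. It combines a recursive regularity bound from \cite{Tr}, a Mumford-type theorem on hyperplane sections, the Grothendieck-Serre formula, length estimates along a superficial sequence, and several results of \cite{DH1}, among them the whole Cohen-Macaulay case. In \cite{DH3} the same authors used Blancafort's extension \cite{Bl} of Gotzmann's regularity theorem to sharpen some of the regularity bounds, for the $I$-adic filtration of $A$ with $A/I$ equicharacteristic. They asked whether in that setting the exponent in (\ref{DHbound}) can be lowered to $2^j$ \cite[Question 2.4]{DH3}.

Here we prove (\ref{DHbound}) directly, for all good filtrations and with the exponent $2^j$ (Theorem \ref{main}). We need only basic facts on Hilbert series, dimension and depth, prime avoidance, and the Artin-Rees lemma. The idea is to follow the signed coefficients $\eps_j=(-1)^je_j$ for \emph{all} $j$, including $j>d$, and to carry only \emph{upper} bounds through the induction. Passing to a general hyperplane section does not decrease $\eps_1,\dots,\eps_d$. On the other hand, for any graded module, upper bounds on the $\eps_j$ up to the dimension force two-sided bounds on all of them. The theorem follows from these two facts by induction on the depth.

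The second fact is proved in Section \ref{graded} from a decomposition of the Hilbert series (Lemma \ref{dec}). Decompositions of this shape are well known over a field. They appear in Gotzmann's representation of Hilbert polynomials \cite{Go}, in the Stanley filtrations of \cite{MS}, and in Dub\'e's cone decompositions \cite{Du}, extended to modules by Liang \cite{Li} and Nagel \cite{N2}. Our proof alternately removes socle elements and cuts by regular linear forms, as one does to compute Gunston's smallest extended degree (see \cite{N1}), and it lifts generators in the manner of Bayer and Stillman \cite{BS}. The binomial estimate in Proposition \ref{coef} follows the proof of \cite[Theorem 2.1]{DH3}. Section \ref{local} contains the first fact, which is a standard consequence of a formula of Singh \cite{Si}, then the main theorem, and an example concerning the exponent.

\section{Hilbert series and Hilbert coefficients}\label{graded}

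In this section $R=\bigoplus_{n\ge0}R_n$ is a Noetherian standard graded ring, and $R_0$ is Artinian local with infinite residue field $K$. The homogeneous maximal ideal $\nn$ is the only prime containing $R_1$. All graded modules are finitely generated and zero in negative degrees. Such a module $E$ is generated in degrees $\le s$ if and only if $E_{n+1}=R_1E_n$ for all $n\ge s$. Its Hilbert series is $\HS_E(z)=\sum_n\ell(E_n)z^n$.

We use prime avoidance in the following form: over a local ring with infinite residue field, a finitely generated module is not a finite union of proper submodules.

Only the case $U=0$ of the next lemma will be applied. The submodule is there for the sake of the induction.

\begin{Lemma}\label{dec}
Let $E$ be generated in degrees $\le r$, where $r\ge0$, and let $U\subseteq E$ be a graded submodule. Then there is an integer $s\ge r$ such that $U$ is generated in degrees $\le s$ and
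\begin{equation}\label{Edec}
\HS_{E/U}(z)=\sum_{k=r}^{s-1}\frac{z^{a_k}}{(1-z)^{d_k}}
\end{equation}
for some integers $0\le a_k\le k$ and $d_r\ge d_{r+1}\ge\dots\ge d_{s-1}\ge0$.
\end{Lemma}

\begin{proof}
For $U=E$ take $s=r$. Let $U\ne E$. By Noetherian induction we may assume the statement for all graded submodules $V\supsetneq U$.

\smallskip\noindent{\bf Case 1}: $\nn$ is associated to $E/U$. Choose a graded submodule $V\supset U$ with $V/U\cong K(-a)$, and let $s$ be an integer that works for $V$. Since $V$ is generated in degrees $\le s$, we have $0\le a\le s$. Hence $U_n=V_n$ for $n\ge s+1$, and so $U$ is generated in degrees $\le s+1$. As $\HS_{E/U}=\HS_{E/V}+z^a$, the integer $s+1$ works for $U$, with $a_s=a$ and $d_s=0$.

\smallskip\noindent{\bf Case 2}: $\nn$ is not associated to $E/U$. By prime avoidance some $x\in R_1$ is regular on $E/U$. Then $V=U+xE\supsetneq U$. Let $s$ work for $V$. Since $\HS_{E/U}=\HS_{E/V}/(1-z)$, we get (\ref{Edec}) by raising every $d_k$ by one. For $n\ge s$ we have
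$$U_{n+1}\subseteq V_{n+1}=R_1V_n\subseteq R_1U_n+xE_n,$$
and $U_{n+1}\cap xE_n=xU_n$ because $x$ is regular on $E/U$. Thus $U_{n+1}=R_1U_n$, and $s$ works for $U$.
\end{proof}

Let $E\ne0$ have dimension $d\ge0$. Then $(1-z)^d\HS_E(z)$ is a polynomial that is positive at $z=1$. We define integers $\eps_j(E)$, for all $j\ge0$, by
$$(1-z)^d\HS_E(z)=\sum_{j\ge0}\eps_j(E)(1-z)^j.$$

\begin{Proposition}\label{coef}
Let $E\neq0$ have dimension $d\ge0$ and be generated in degrees $\le r$. Let $\omega>r+\eps_0(E)$ be an integer, and put $w_j=\omega^{2^j}$. If $\eps_j(E)\le\frac14w_j$ for $1\le j\le d$, then
\begin{equation}\label{Ecoef}
-\tfrac34w_j<\eps_j(E)\le\tfrac14w_j\qquad\text{for all }j\ge1.
\end{equation}
\end{Proposition}

\begin{proof}
Write $\eps_j=\eps_j(E)$ and take the decomposition (\ref{Edec}) with $U=0$. Its terms are positive for $0<z<1$, so no poles cancel and all $d_k\le d$. For $i\ge0$ put
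$$c_i=\#\{k\mid d_k=d-i\},\qquad s_i=r+c_0+\dots+c_i.$$
Then $c_i=0$ for $i>d$. Since the $d_k$ do not increase, $d_k=d-i$ implies $k<s_i$. Multiplying (\ref{Edec}) by $(1-z)^d$ and expanding $z^{a}=\sum_m(-1)^m\binom am(1-z)^m$, we get
\begin{equation}\label{Eexp}
\eps_j=c_j+\sum_{m=1}^j(-1)^m\beta_{j,m},\qquad\text{where }\ \beta_{j,m}=\sum_{k:\,d_k=d-j+m}\binom{a_k}{m}.
\end{equation}
From $a_k\le k$ it follows that
$$0\le\beta_{j,m}\le\sum_{0\le k<s_{j-m}}\binom km=\binom{s_{j-m}}{m+1}.$$

We prove (\ref{Ecoef}) together with the inequality $s_j<w_j$ by induction on $j$, starting from $s_0=r+\eps_0<w_0$. Let $j\ge1$ and suppose that $s_i<w_i$ for all $i<j$. Then
$$\beta_{j,1}\le\binom{s_{j-1}+1}{2}-s_{j-1}\le\tfrac12w_j-s_{j-1}.$$
For $2\le m\le j$, the inequality $m+1\le2^m$ gives
$$\beta_{j,m}\le\frac{w_{j-m}^{m+1}}{(m+1)!}\le\frac{w_j}{(m+1)!}.$$
Since $\frac1{3!}+\frac1{4!}+\cdots<\frac14$ and $s_j=s_{j-1}+c_j$, formula (\ref{Eexp}) yields
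$$s_j-\tfrac34w_j<\eps_j<c_j+\tfrac14w_j.$$
Now $\eps_j\le\frac14w_j$: for $j\le d$ this is the hypothesis, and for $j>d$ it follows from the right inequality because $c_j=0$. The left inequality then gives both $s_j<w_j$ and $\eps_j>-\frac34w_j$.
\end{proof}

The following remark is not used in the proof of the main theorem.

\begin{Remark}\label{rem}
The induction in Lemma \ref{dec} also shows that $\reg(E/U)\le s-1$, where $\reg$ is the Castelnuovo-Mumford regularity. Indeed, $\reg(E/U)\le\max\{a,\reg(E/V)\}$ in Case 1, and $\reg(E/U)=\reg(E/V)$ in Case 2. In the proof of Proposition \ref{coef} we have $s=s_d<w_d$. So under its hypotheses $\reg(E)\le\omega^{2^d}-2$.
\end{Remark}

\section{Bounds on the last Hilbert coefficients}\label{local}

Let $A$, $I$ and $M\ne0$ be as in the introduction. A \emph{good $I$-filtration} $\FilM$ is a chain of submodules $M=M_0\supseteq M_1\supseteq\cdots$ with $IM_n\subseteq M_{n+1}$ for all $n$ and with equality for $n\gg0$. Extending scalars to $A[X]_{\mm A[X]}$ preserves lengths, dimension, depth and $r(\FilM)$, so we assume that $A/\mm$ is infinite.

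The module $G(\FilM)=\bigoplus_nM_n/M_{n+1}$ over $R=\bigoplus_nI^n/I^{n+1}$ has dimension $d=\dim M$ and is generated in degrees $\le r(\FilM)$. Put $\eps_j(\FilM)=\eps_j(G(\FilM))$. Since
$$\sum_{n\ge0}\ell(M/M_{n+1})z^n=\frac{\HS_{G(\FilM)}(z)}{1-z}=\sum_{j\ge0}\eps_j(\FilM)(1-z)^{j-d-1},$$
we have $\eps_j(\FilM)=(-1)^je_j(\FilM)$ for $0\le j\le d$.

The next lemma belongs to the standard theory of superficial elements (see \cite{Si} and \cite[Chapter 1]{RV}). We include its proof.

\begin{Lemma}\label{cut}
If $\depth M>0$, there is an $M$-regular element $x\in I$ such that the filtration $\FilN=\{(M_n+xM)/xM\}$ of $N=M/xM$ satisfies
$$\eps_j(\FilM)=\eps_j(\FilN)\ \text{ for }0\le j<d,\qquad\eps_d(\FilM)\le\eps_d(\FilN).$$
\end{Lemma}

\begin{proof}
By prime avoidance, choose $x\in I$ outside the associated primes of $M$ and such that its class $x^*\in R_1$ lies in no associated prime of $G(\FilM)$ other than $\nn$. Then $x$ is $M$-regular, and $0:_{G(\FilM)}x^*$ has finite length. So for some $c$, multiplication by $x^*$ is injective on $G(\FilM)$ in all degrees $\ge c$.

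Put $b_n=\ell((M_{n+1}:_Mx)/M_n)$. For $n\gg0$ the Artin-Rees lemma gives $M_{n+1}\cap xM\subseteq xI^cM\subseteq xM_c$. For such $n$, the condition $xu\in M_{n+1}$ forces $u\in M_c$, and then $u\in M_n$ by the choice of $c$. Thus $b(z)=\sum_{n\ge0}b_nz^n$ is a polynomial, and $b(1)\ge0$.

The map $M/M_n\to M/M_{n+1}$ given by $x$ has kernel of length $b_n$ and cokernel $N/N_{n+1}$. Hence $\ell(M_n/M_{n+1})=\ell(N/N_{n+1})-b_n$, that is,
$$(1-z)^d\HS_{G(\FilM)}(z)=(1-z)^{d-1}\HS_{G(\FilN)}(z)-(1-z)^db(z).$$
As $\dim N=d-1$, comparing the coefficients of $(1-z)^j$ for $j\le d$ finishes the proof.
\end{proof}

We come to the main result. It contains (\ref{DHbound}), because $2^j\le2\cdot j!\le3j(d+1-t)j!$.

\begin{Theorem}\label{main}
Let $\FilM$ be a good $I$-filtration of a module $M$ of dimension $d$ and depth $t$. Then
$$|e_j(\FilM)|<(\xi_{d-t}(\FilM)+r(\FilM)+1)^{2^j}\qquad\text{for }1\le j\le d.$$
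\end{Theorem}

\begin{proof}
We allow $d=0$, and show by induction on $t$ that $E=G(\FilM)$ satisfies (\ref{Ecoef}) for every integer $\omega>\xi_{d-t}(\FilM)+r(\FilM)$. By Proposition \ref{coef} it is enough to check that $\eps_j(\FilM)\le\frac14w_j$ for $1\le j\le d$.

If $t=0$, then for these $j$ we have $\eps_j(\FilM)\le\xi_d(\FilM)\le\omega-1\le\frac14\omega^2\le\frac14w_j$.

If $t>0$, take $\FilN$ as in Lemma \ref{cut}. The module $N$ has dimension $d-1$ and depth $t-1$. Moreover $r(\FilN)\le r(\FilM)$, and $\xi_{d-t}(\FilN)=\xi_{d-t}(\FilM)$ since $d-t<d$. So the induction hypothesis applies to $\FilN$ with the same $\omega$, and
$$\eps_j(\FilM)\le\eps_j(\FilN)\le\tfrac14w_j\qquad\text{for }1\le j\le d.\qedhere$$
\end{proof}

The regularity bound \cite[Theorem 1.12]{DH2}, on which the original proof rests, now comes out as a by-product with a smaller exponent. So does the finiteness of Hilbert-Samuel functions (compare \cite[Theorem 2.6]{DH2}).

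\begin{Corollary}\label{cor}
Fix positive integers $d$ and $\omega$. Consider all good filtrations $\FilM$ of $d$-dimensional modules $M$, for all $A$ and $I$, such that $\xi_{d-t}(\FilM)+r(\FilM)<\omega$, where $t=\depth M$.

{\rm (i)} Each of them satisfies $\reg(G(\FilM))\le\omega^{2^d}-2$.

{\rm (ii)} They have only finitely many Hilbert-Samuel functions $n\mapsto\ell(M/M_{n+1})$.
\end{Corollary}

\begin{proof}
We have just seen that $G(\FilM)$ satisfies the hypotheses of Proposition \ref{coef}. Remark \ref{rem} gives (i), and shows that $\HS_{G(\FilM)}$ has the form (\ref{Edec}) with $s<\omega^{2^d}$. As all $d_k\le d$, there are only finitely many such series.
\end{proof}

For the $I$-adic filtration $r(\FilM)=0$. Thus Theorem \ref{main} and Corollary \ref{cor}(i) answer both parts of \cite[Question 2.4]{DH3} affirmatively, with no assumption on the characteristic.

\begin{Example}
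Let $d\ge t\ge1$. Lex-segment ideals, used for a similar purpose in \cite{DH3}, show that for $j=d-t+1$ the exponent $2^j$ in Theorem \ref{main} cannot be lowered. Given positive integers $c_0,\dots,c_{j-1}$, put $u_{-1}=1$, $u_i=x_0^{c_0}\cdots x_i^{c_i}$ and
$$A=K[[x_0,\dots,x_d]]/(u_0x_0,\dots,u_{j-2}x_{j-2},u_{j-1}),$$
with the $\mm$-adic filtration. The sequence $x_j,\dots,x_d$ is regular, and modulo it $u_{j-1}/x_{j-1}$ is a nonzero socle element. So $\depth A=t$. Every monomial that is nonzero in $A$ is uniquely the product of some $u_{i-1}x_i^a$, with $0\le i<j$ and $0\le a<c_i$, and a monomial in $x_{i+1},\dots,x_d$. Hence $\dim A=d$, and the Hilbert series has the form (\ref{Edec}) with $r=0$, $a_k=k$, the given $c_0,\dots,c_{j-1}$, and $c_j=0$. With $s_{-1}=0$, formula (\ref{Eexp}) becomes
$$\eps_i=c_i+\sum_{m=1}^i(-1)^m\left[\binom{s_{i-m}}{m+1}-\binom{s_{i-m-1}}{m+1}\right].$$
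Take $c_0=n$ and solve $\eps_1=\dots=\eps_{j-1}=0$ successively for $c_1,\dots,c_{j-1}$. As $n\to\infty$, induction on $i$ shows that $\binom{s_{i-1}}2$ dominates the sum and that $c_i\sim s_i\sim2(n/2)^{2^i}$ for $i<j$. In particular these $c_i$ are positive for large $n$. Then $\xi_{d-t}=n$, whereas $|e_j|\sim2(n/2)^{2^j}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and M. Stillman, A criterion for detecting $m$-regularity, {\em Invent. Math.} {\bf 87} (1987), 1--11.

\bibitem{Bl} C. Blancafort, Hilbert functions of graded algebras over Artinian rings, {\em J. Pure Appl. Algebra} {\bf 125} (1998), 55--78.

\bibitem{Du} T. W. Dub\'e, The structure of polynomial ideals and Gr\"obner bases, {\em SIAM J. Comput.} {\bf 19} (1990), 750--773.

\bibitem{DH1} L. X. Dung and L. T. Hoa, Castelnuovo-Mumford regularity of associated graded modules and fiber cones of filtered modules, {\em Comm. Algebra} {\bf 40} (2012), 404--422.

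\bibitem{DH2} L. X. Dung and L. T. Hoa, Dependence of Hilbert coefficients, {\em Manuscripta Math.} {\bf 149} (2016), 235--249; erratum, {\bf 154} (2017), 551--552; corrected version, arXiv:1706.08669.

\bibitem{DH3} L. X. Dung and L. T. Hoa, A note on Castelnuovo-Mumford regularity and Hilbert coefficients, arXiv:1809.07461.

\bibitem{Go} G. Gotzmann, Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes, {\em Math. Z.} {\bf 158} (1978), 61--70.

\bibitem{KM} D. Kirby and H. A. Mehran, A note on the coefficients of the Hilbert-Samuel polynomial for a Cohen-Macaulay module, {\em J. London Math. Soc.} (2) {\bf 25} (1982), 449--457.

\bibitem{Li} Y. Liang, Degree bounds for Gr\"obner bases of modules, arXiv:1905.07517.

\bibitem{MS} D. Maclagan and G. G. Smith, Uniform bounds on multigraded regularity, {\em J. Algebraic Geom.} {\bf 14} (2005), 137--164.

\bibitem{N1} U. Nagel, Comparing Castelnuovo-Mumford regularity and extended degree: the borderline cases, {\em Trans. Amer. Math. Soc.} {\bf 357} (2005), 3585--3603.

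\bibitem{N2} U. Nagel, Macaulay constants and vanishing of cohomology, arXiv:2602.16619.

\bibitem{RTV} M. E. Rossi, N. V. Trung and G. Valla, Castelnuovo-Mumford regularity and extended degree, {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 1773--1786.

\bibitem{RV} M. E. Rossi and G. Valla, {\em Hilbert functions of filtered modules}, Lecture Notes of the Unione Matematica Italiana 9, Springer, 2010.

\bibitem{Si} B. Singh, Effect of a permissible blowing-up on the local Hilbert functions, {\em Invent. Math.} {\bf 26} (1974), 201--212.

\bibitem{ST} V. Srinivas and V. Trivedi, On the Hilbert function of a Cohen-Macaulay local ring, {\em J. Algebraic Geom.} {\bf 6} (1997), 733--751.

\bibitem{Tr} V. Trivedi, Hilbert functions, Castelnuovo-Mumford regularity and uniform Artin-Rees numbers, {\em Manuscripta Math.} {\bf 94} (1997), 485--499.

\end{thebibliography}
\end{document}
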